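# A subtraction-free formula and a sharp lower bound for weighted plane trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochetkov's formula, reproved bijectively by Lu and Song, gives the number $T$ of weighted bicoloured plane trees with prescribed vertex weights as an alternating sum. We give a formula without signs, and we determine how much cancellation the alternating sum can have. With $p$ black and $q$ white vertices and arbitrary positive real weights, either $T=0$ or $T\ge (p-1)!\,(q-1)!$. We classify all cases of equality. The result contains the Boccara–Zannier existence theorem and the Harary–Tutte formula. It implies sharp lower bounds for differentials with prescribed residues and for a family of Hurwitz numbers in every genus. We also prove that computing $T$ is #P-complete, even for weights written in unary.

## 1. Introduction

A *passport* $w=(a_1,\dots,a_p;\,b_1,\dots,b_q)$ consists of two nonempty lists of positive reals with the same sum $n$. A *tree of $w$* is a bicoloured plane tree with $p$ labelled black vertices, $q$ labelled white vertices and positive edge weights. The edge weights must sum to $a_v$ at each black vertex $v$ and to $b_y$ at each white vertex $y$. Let $T(w)$ be the number of such trees, and put
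$$N=p+q,\qquad L=(p-1)!\,(q-1)!.$$

Let $\delta$ be the largest positive real of which all the weights are integer multiples, with $\delta=0$ if there is none. Call $w$ *feasible* if $(N-1)\delta\le n$, *ordinary* if $(N-1)\delta=n$, and *primitive* if $\delta=1$. A set of vertices is *balanced* if its black and white weights have equal sums. Scaling, relabelling and exchanging the colours do not change $T$.

### Known results

Kochetkov [K] proved that
$$T(w)=\sum_{\pi}(-1)^{|\pi|-1}(N-1)^{|\pi|-2}\prod_{S\in\pi}(|S|-1)!,\tag{1}$$
where $\pi$ runs over the partitions of the vertices into nonempty balanced sets. The main theorem of Lu and Song [LS1] is a combinatorial proof of (1) for real weights.

Building on (1), Lu and Song [LS2] counted unlabelled trees, and Song [So] treated higher genus. The same sum counts differentials with one zero and simple poles of prescribed residues [CP]; see also [Su, GT]. Its largest value is $(N-2)!$.

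Less is known about small values.

- $T(w)>0$ exactly when $w$ is feasible. This is due to Boccara [B] and Zannier [Z]; for real weights see [LS1, §1].
- $T(w)=L$ when $w$ is ordinary (Harary and Tutte [HT]).
- Pakovich and Zvonkin [PZ] classified the integer passports with exactly one unlabelled tree.

The signs in (1) hide all three facts, and [LS1] asks whether they can be recovered from the enumeration. I know of no previous general lower bound beyond the existence of one tree and its relabellings. Adrianov, Pakovich and Zvonkin [APZ, Ch. 12] asked for a formula without inclusion–exclusion, and [LS1] leaves this open.

### New results

Assume $q\ge2$, put $k=q-1$, and call the white vertex $q$ the *root*. Let $\sigma$ be an ordering of the black vertices with $\sigma(1)=1$. Let $\tau$ be an ordering of the $k$ non-root white vertices. There are $L$ pairs $(\sigma,\tau)$. Set
$$X_\sigma=\{a_{\sigma(1)}+\dots+a_{\sigma(i)}:0\le i<p\}+n\mathbb Z,\qquad B_j=b_{\tau(1)}+\dots+b_{\tau(j)}\quad(0\le j\le k).$$
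Given reals $0<s_1<\dots<s_k<n$, extend to all $j\in\mathbb Z$ by $s_{j+k}=s_j+n$ and $B_{j+k}=B_j+B_k$. Define
$$u_j=s_j-B_j,\qquad j^-=\max\{i<j:u_i<u_j\},\qquad e_j=u_j+B_{j^-}.$$
Since $u_{j-k}=u_j-b_q$, we have $j-k\le j^-<j$. Call $s$ *admissible* if
$$s_j\notin X_\sigma\quad\text{and}\quad e_j\in X_\sigma\qquad(1\le j\le k).$$
Let $c(\sigma,\tau)$ be the number of admissible sequences.

**Theorem 1.** *For every passport with $q\ge2$, an explicit bijection gives*
$$T(w)=\sum_{\sigma,\tau}c(\sigma,\tau).$$
*For integer weights, $c(\sigma,\tau)\le\binom{n-p}{q-1}$. If moreover $b_q=1$ and $n\ge N-1$, then $c(\sigma,\tau)\ge1$ for every $(\sigma,\tau)$.*

For $w=(3,2,1;\,3,2,1)$ the four terms are $1,3,2,1$, so $T=7$, in agreement with the table in [LS1]. The permutations of [LS1] also encode trees without signs. The advantage of Theorem 1 is that it splits the count into $L$ terms that can be bounded individually. This leads to the main result.

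**Theorem 2.** *Let $w$ be any real passport. If $w$ is not feasible, then $T(w)=0$. If $w$ is feasible, then*
$$\boxed{\,T(w)\ge(p-1)!\,(q-1)!\,}$$
*A feasible $w$ gives equality if and only if, up to relabelling and exchange of colours, it is one of the following:*

1. *an ordinary passport;*
2. *a* star, *meaning that $p=1$;*
3. *a* brush $(\lambda^{p-1},\alpha;\ \lambda^{q-1},\beta)$;
4. *a* chain $(\lambda^{q-1},\alpha,\lambda-\alpha;\ \lambda^{q})$.

Here exponents denote repetition. The bound is attained for every $p$ and $q$. The proof uses neither the existence theorem nor the Harary–Tutte formula, and both are special cases of the statement. For primitive passports with $n\ge N-1$, the two theorems give
$$1\le \frac{T(w)}{(p-1)!\,(q-1)!}\le\binom{n-p}{q-1}.$$

The last theorem limits how explicit any formula for $T$ can be.

**Theorem 3.** *Computing $T(w)$ for integer weights written in unary is #P-complete under polynomial-time Turing reductions.*

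Thus no formula for $T$, with or without signs, can be evaluated in time polynomial in $n$ unless $\mathrm{FP}=\#\mathrm P$.

Section 2 proves Theorem 1, and Sections 3 and 4 prove Theorem 2. Section 5 gives applications. Section 6 proves Theorem 3.

## 2. Proof of Theorem 1

We encode trees by nested arcs on a circle. The encoding is related to the horizontal cutting in [LS1] and to the parking of caravans in [BM].

Call the points of $X_\sigma$ *pegs*. They cut the circle $C=\mathbb R/n\mathbb Z$ into half-open arcs $J_v$ of length $a_v$, one for each black vertex $v$.

A *diagram* consists of $\sigma$ and one arc $I_y\subset C$ for each non-root white vertex $y$. Each $I_y$ has length strictly between $0$ and $n$, and is open at its *start* and closed at its *end*. We require:

- **(D1)** All starts are pegs. The ends are distinct and are not pegs.
- **(D2)** Any two of the arcs $I_y$ are nested or disjoint.
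- **(D3)** The length of $I_y$ is $\sum_{z:\,I_z\subseteq I_y}b_z$.

Say that $y$ *owns* a point if $I_y$ is the smallest of these arcs containing it. The root owns the remaining points. Given (D1) and (D2), condition (D3) says that each white vertex $y$ owns total length $b_y$.

### Diagrams correspond to admissible triples $(\sigma,\tau,s)$

Given a diagram, list its ends in $(0,n)$ in increasing order. This defines $\tau$ and $s$. Lift the arcs to intervals $\tilde I_j=(f_j,s_j]$, $j\in\mathbb Z$. These are again pairwise nested or disjoint.

Fix $j$, and choose $i$ with $s_i<f_j<s_{i+1}$. Then $\tilde I_h\subseteq \tilde I_j$ exactly when $i<h\le j$. By (D3), $s_j-f_j=B_j-B_i$, that is, $f_j=u_j+B_i$. So $s_i<f_j$ gives $u_i<u_j$.

For $i<h<j$, the vertices with indices $i+1,\dots,h$ own disjoint parts of $(f_j,s_h]$ of total length $B_h-B_i$. Hence $s_h-f_j\ge B_h-B_i$, that is, $u_h\ge u_j$. Therefore $i=j^-$ and $f_j=e_j$. Thus $s$ is admissible, and $(\sigma,\tau,s)$ determines the diagram.

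Conversely, for any increasing sequence $s$, the inequalities $u_{j^-}<u_j\le u_{j^-+1}$ give
$$s_{j^-}<e_j<s_{j^-+1}.\tag{2}$$
Put $\tilde I_j=(e_j,s_j]$. Its length is $B_j-B_{j^-}\le B_k<n$.

If $h\le j^-$, then $\tilde I_h$ and $\tilde I_j$ are disjoint by (2). If $j^-<h<j$, then $u_h\ge u_j$ and $h^-\ge j^-$, so $e_h\ge e_j$ and $\tilde I_h\subset \tilde I_j$. The projections to $C$ therefore satisfy (D2) and (D3). Admissibility is (D1).

### Trees correspond to diagrams

Root a tree at the white vertex $q$. The children of the root are cyclically ordered. The children of any other vertex $z$ are linearly ordered, counterclockwise from its parent edge, which we denote by $[z]$.

We define words in the edges recursively. For a black vertex $v$ with children $y_1,\dots,y_d$, let $I_{y_0}$ denote the empty word, and put
$$I_{y_t}=D_{v_1}\cdots D_{v_m}\,I_{y_{t-1}}\,[y_t],\qquad D_v=I_{y_d}\,[v],\tag{3}$$
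where $v_1,\dots,v_m$ are the children of $y_t$. Concatenate cyclically the words $D_v$ of the children of the root. Every edge then occurs once. Replace each edge by a segment whose length is its weight.

The edges at $v$ form a consecutive block $J_v=[y_1]\cdots[y_d][v]$. Place the origin at the start of $J_1$. Each $I_y$ starts at the start of a block and ends inside a block, with last segment $[y]$. The $I_y$ are nested or disjoint, and each white vertex owns exactly its own edges. So we have a diagram.

Conversely, given a diagram, cut $C$ at the pegs and the ends into $p+k=N-1$ segments. Make each segment an edge, weighted by its length, between its owner and the black vertex whose arc $J_v$ contains it. Order the edges around each vertex as they occur on $C$. Applied to the diagram of a tree, this recovers the tree.

It remains to show that any diagram yields a tree and satisfies (3). Let $[v]$ be the last segment of $J_v$, and let $[y]$ be the last segment of $I_y$. The latter is owned by $y$ because the ends are distinct.

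Follow $[y]$ from $y$ to a black vertex $v$, and then follow $[v]$ to a white vertex $y'$. If $y'$ is not the root, then $I_{y'}$ starts at a peg and contains $[v]$, so it contains $J_v$. Since $I_y$ ends inside $J_v$, we get $I_{y'}\supsetneq I_y$. Repeating this step must reach the root. The graph is thus connected with $N-1$ edges. It is a tree, and the edges $[z]$ are its parent edges.

Finally, $I_y$ consists of the segments owned by $y$ and the maximal arcs $I_z\subsetneq I_y$. Each such $I_z$ is immediately followed by a segment owned by $y$, since no arc starts at an end. Conversely, if a segment owned by $y$ starts at the end of some $I_z$, then $I_z$ is one of these maximal arcs.

So $I_y$ is obtained by listing the edges of $y$ in order, each preceded by the arc that ends at its left endpoint, if there is one. This is (3). The same argument applies to $C$ and the root. Hence the two constructions are mutually inverse, which proves the formula.

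### Bounds on the terms

Now let the weights be integers. Call an integer that is not a peg a *hole*. There are $n-p$ holes $h_1<h_2<\cdots$ in $(0,n)$. In an admissible sequence, each $s_j=e_j+B_j-B_{j^-}$ is a hole. Hence $c(\sigma,\tau)\le\binom{n-p}{k}$.

The next lemma completes the proof of Theorem 1.

**Lemma 4.** *Suppose the weights are integers, $b_q=1$ and $n\ge N-1$. For every $(\sigma,\tau)$ there is an admissible sequence with*
$$s_j\le\max(h_j,B_j)\qquad(1\le j\le k).\tag{4}$$

*Proof.* Consider the increasing sequences of $k$ holes in $(0,n)$ that satisfy (4). One such sequence is $(h_1,\dots,h_k)$, which exists because $n-p\ge k$. Choose one with the largest sum. Since $B_k=n-1$, we have $u_k\le0$, and so $u_0\le-1$.

Suppose that $e_j$ is not a peg for some $1\le j\le k$, and put $i=j^-$. By (2), $e_j$ is a hole strictly between $s_i$ and $s_{i+1}$.

*Case $u_j>0$.* By (4), $s_j\le h_j$, so $s_1,\dots,s_j$ are all the holes in $(0,s_j]$. Since $u_0<u_j$, we have $i\ge0$. Then $0<e_j<s_j$, so $e_j$ is a further hole in this interval. This is a contradiction.

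*Case $u_j\le0$ and $i\ge1$.* Here $e_j\le B_i$. Replacing $s_i$ by $e_j$ preserves (4) and increases the sum, a contradiction.

*Case $u_j\le0$ and $i\le0$.* If $u_j=0$, then $i=0$ and $e_j=0$, which is a peg. So $u_j\le-1$. We have $1\le i+k\le k$ and
$$e_j+n=u_j+1+B_{i+k}\le B_{i+k}<n.$$
Replacing $s_{i+k}$ by $e_j+n$ preserves (4) and increases the sum, a contradiction. ∎

## 3. The lower bound

A star passport is feasible and has $T=(N-2)!=L$. A primitive passport with $n<N-1$ has $T=0$ by Theorem 1. By scaling, $T=0$ for every infeasible passport.

In an integer passport, call a vertex of weight $1$ a *unit*. Edge weights are signed sums of vertex weights, so they are integers. Hence every unit is a leaf. Theorem 1 gives $T\ge L$ for every feasible integer passport that has a unit. Two further constructions cover the remaining cases.

Call a black vertex and a white vertex *inseparable* if every balanced set contains both or neither.

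**Lemma 5.** *Let $w$ be a real passport with $p,q\ge2$ and an inseparable pair $v,y$. Then $T(w)\ge L$, with equality if and only if the other $N-2$ weights are all equal.*

*Proof.* Add the same number $t>n$ to $a_v$ and $b_y$. The balanced sets do not change, so by (1) neither does $T$.

For the new weights, join $v$ to $y$. Attach all other white vertices to $v$ and all other black vertices to $y$. The edge $vy$ receives positive weight, and this double star has $L$ plane embeddings.

If the other weights are not all equal, some other black vertex $v'$ and some other white vertex $y'$ have different weights. Detach the lighter one and attach it as a leaf to the heavier one. All edge weights remain positive, so $T>L$.

Suppose the other weights all equal $\lambda$. In any tree, $v$ and $y$ are adjacent because $t>n$. If the tree were not the double star, a leaf farthest from the edge $vy$ would have weight $\lambda$ and a non-leaf neighbour of weight $\lambda$. This is impossible, so $T=L$. ∎

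The next lemma uses leaf attachment and edge subdivision, operations familiar from existence proofs (compare [PZ]). Applied at a vertex of maximum weight, each gives exactly the factor needed.

**Lemma 6.** *Let $w$ be primitive with $p,q\ge2$, at most two units and no inseparable pair. Assume the lower bound of Theorem 2 for all feasible primitive passports with fewer vertices. Then $T(w)\ge L$, and equality implies that $w$ is a brush or a chain.*

*Proof.* We start with two observations.

First, after deleting any black vertex $v$ and any white vertex $y$, the remaining weights have gcd $1$. Indeed, if $d>1$ divided them all, then $a_v\equiv b_y\not\equiv0\pmod d$, and $v,y$ would be inseparable.

Second, a primitive passport with $N'$ vertices, total weight $n'$ and at most three units is feasible. Indeed, $2n'\ge2N'-3$ implies $n'\ge N'-1$.

These observations show that the smaller passports used below are primitive and feasible.

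Let $M$ be the largest weight. Then $M\ge2$, since $N\ge4$. Let $v$ be a vertex of weight $M$; by symmetry we may take it to be black. Root all trees at a white vertex $z$. For each white $y\ne z$, we construct at least $(p-1)!\,(q-2)!$ trees in which $y$ is the first child of $v$.

**(a) $b_y<M$.** Delete $y$ and reduce the weight of $v$ by $b_y$. The new passport has at least $(p-1)!\,(q-2)!$ trees. In each, attach $y$ as a leaf in the position of the first child of $v$.

**(b) $b_y=M$.** Delete both $v$ and $y$. The new passport has at least $(p-2)!\,(q-2)!$ trees. In each, choose one of the $p-1$ black vertices $v'$. Let $y'$ be its parent, and let $x$ be the weight of the edge $y'v'$. We have $x<M$: otherwise this edge would be the whole tree, and the remaining weights would have gcd $M$. Replace the edge by the path $y',v,y,v'$ with edge weights $x,\ M-x,\ x$. The smaller tree and $v'$ can be recovered from the result.

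Summing over the $q-1$ choices of $y$ gives $T(w)\ge L$.

Suppose equality holds. Then every tree arises from (a) or (b), for every vertex $v$ of weight $M$ and every $z$ of the opposite colour. Fix a tree and such a vertex $v$. It is not a leaf, since otherwise its neighbour would be a leaf too.

Any neighbour $y$ of $v$ is its first child when $z$ is the preceding neighbour. So either $y$ is a leaf, or $v$ and $y$ both have weight $M$ and degree $2$. The tree is not a star, so it must be a path whose interior vertices all have weight $M$. Its edge weights alternate between some $x$ and $M-x$. Thus $w$ is a brush if $N$ is even and a chain if $N$ is odd. ∎

Induction on $N$ now proves $T\ge L$ for every feasible primitive passport. Stars are immediate. If there is a unit, use Theorem 1. If there is an inseparable pair, use Lemma 5. Otherwise use Lemma 6. Passports with $\delta=0$ are treated at the end of the next section.

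## 4. The cases of equality

**Lemma 7.** *Let $w$ be an integer passport with $p,q\ge2$, $n\ge N$ and at least three units. If $T(w)=L$, then $w$ is a brush.*

*Proof.* Call an edge *heavy* if its weight is at least $2$. Since $n>N-1$, every tree of $w$ has a heavy edge.

**Step 1: a constraint on diagrams.** Take any tree and root it at any unit, which we may assume is white. By relabelling the black vertices, we can make any peg of its diagram the origin. Since $T=L$, every $c(\sigma,\tau)$ equals $1$. So the sequence of the tree is the one supplied by Lemma 4, and it satisfies (4).

A heavy segment contains a hole that is not an end. If such a segment lies in $(0,s_j]$, then $s_j>h_j$, and (4) gives $s_j\le B_j$. This proves:

> $(*)$ If an arc $W$ of length less than $n$ runs from a peg to an end and contains a heavy edge, then its length is at most the total weight of the white vertices whose arcs end in $W$.

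**Step 2: a constraint on trees.** Let a vertex $v$, of either colour, have distinct children $z,z'$, where $z'$ is not a leaf. We claim that neither $[z]$ nor any edge below $z$ or below $z'$ is heavy.

Reordering children gives another tree of $w$. So we may assume that $z,z'$ are the first two children of $v$, in that order. We use (3) to choose an arc $W$.

- If $v$ is white, take $W=D_zI_y$, where $y$ is the last child of $z'$. The white vertices ending in $W$ own exactly $W$ minus $[z]$.
- If $v$ is black, take $W=D_{v_1}\cdots D_{v_m}I_z$, where $v_1,\dots,v_m$ are the children of $z'$, so that $m\ge1$. The white vertices ending in $W$ own exactly $W$ minus $[v_1],\dots,[v_m]$.

In both cases $W$ contains all the edges in question, and it is longer than the total weight of the white vertices ending in it. The claim follows from $(*)$.

The claim has the following consequence, for every tree of $w$.

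> **(P)** Let $vv'$ be a heavy edge and let $r$ be a unit on the side of $v$. Then every vertex strictly between $r$ and $v$ has degree $2$. Every neighbour of $v$, other than $v'$ and the neighbour towards $r$, is a leaf.

**Step 3: the shape of the tree.** Take a tree and a heavy edge $vv'$. One side, say that of $v$, contains two units $r,r'$. Applying (P) to each shows that both are adjacent to $v$, and that all neighbours of $v$ other than $v'$ are leaves. In particular $\deg v\ge3$. The tree is not a star, so $v'$ is not a leaf.

No other edge is heavy. A heavy edge from $v$ to a leaf would force $v'$ to be a leaf, by (P). A heavy edge beyond $v'$ would force $\deg v=2$, again by (P). Hence all leaves are units.

If the side of $v'$ contains two leaves, the same argument shows that the tree is a double star. Then $w$ is a brush with $\lambda=1$.

Otherwise that side is a path $v',v_1,\dots,v_m$. If $m=1$, then $w$ is again a brush. Suppose $m\ge2$. Replace the edge $v_1v_2$ by an edge $vv_2$ of weight $1$. Lower the weight of $vv'$ by $1$, and raise that of $v'v_1$ to $2$. This is another tree of $w$. Its heavy edge $v'v_1$ violates (P), because $v$ lies between $r$ and $v'$ and has degree greater than $2$. ∎

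### Completion of the proof of Theorem 2

*Necessity for primitive passports.* Suppose that $T=L$ and that $w$ is neither ordinary nor a star. If there is an inseparable pair, Lemma 5 shows that $w$ is a brush. Otherwise Lemma 6 or Lemma 7 applies, according to the number of units. Together with Section 3 and scaling, this proves the bound and the necessity of the list whenever $\delta>0$.

*Passports with $\delta=0$.* The balance equations satisfied by $w$ define a rational subspace. Its rational points $w'$ sufficiently near $w$ have the same balanced sets as $w$. So $T(w')=T(w)$ by (1).

For fixed $p,q$, the ordinary and infeasible passports form finitely many rational rays, and $w$ lies on none of them. We can therefore choose $w'$ feasible and not ordinary. This gives $T(w)\ge L$.

Brushes and chains are the positive points of finitely many linear subspaces. If $w$ is not a star, a brush or a chain, we can choose $w'$ to be none of these either. Then $T(w)=T(w')>L$.

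*Sufficiency.* It is enough to show that $T\le L$ in each case. For stars this is clear. For ordinary passports it follows from Theorem 1, since after scaling $n-p=q-1$.

Consider a brush with $p,q\ge2$. If the vertices of weights $\alpha$ and $\beta$ are inseparable, use Lemma 5. Otherwise $\alpha$ and $\beta$ are integer multiples of $\lambda$. Scale so that $\lambda=1$. All other vertices are then leaves, so every tree is one of the $L$ embeddings of the double star.

In a chain, the vertices of maximum weight $\lambda$ cannot be leaves. So every tree is a path between the other two vertices. There are $q!\,(q-1)!=L$ such labelled paths. ∎

## 5. Applications

### Unlabelled trees

Let $t(w)$ be the number of trees of $w$ with the labels forgotten. For integer weights these trees correspond to Davenport–Zannier pairs of polynomials [PZ]. Let $|\mathrm{Aut}\,a|$ be the product of the factorials of the multiplicities in the list $a$.

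**Corollary 8.** *For feasible $w$,*
$$t(w)\ge\frac{(p-1)!\,(q-1)!}{|\mathrm{Aut}\,a|\,|\mathrm{Aut}\,b|}.$$
*Suppose moreover that neither list is constant. Then $t(w)=1$ if and only if each list has all entries but one equal and $w$ is ordinary or a brush.*

*Proof.* An unlabelled tree with automorphism group $\Gamma$ has $|\mathrm{Aut}\,a|\,|\mathrm{Aut}\,b|/|\Gamma|$ labellings. With Theorem 2, this gives the inequality.

A nonconstant list $a$ has $|\mathrm{Aut}\,a|\le(p-1)!$, with equality exactly when all entries but one are equal. So $t=1$ forces both lists to have this form and forces $T=L$. Stars and chains have a constant list, so $w$ is ordinary or a brush.

Conversely, for these passports an automorphism fixes two distinct vertices and is therefore trivial. Hence $t=T/L=1$. ∎

The second assertion recovers the part of the classification in [PZ] in which neither list is constant.

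### Differentials with prescribed residues

Let $\rho_1,\dots,\rho_N$ be nonzero complex numbers with sum $0$, where $N\ge3$. Let $D(\rho)$ count, up to isomorphism, the meromorphic differentials on the sphere with a single zero and $N$ labelled simple poles with these residues. By [CP, Theorem 1.2], $D(\rho)$ is the right side of (1), with "balanced" meaning that the residues sum to zero.

**Corollary 9.** *The least positive value of $D(\rho)$ is*
$$\left\lfloor \tfrac{N-2}{2}\right\rfloor!\ \left\lceil \tfrac{N-2}{2}\right\rceil!.$$

*Proof.* Choose a real-linear map $\mathbb C\to\mathbb R$ that vanishes on no nonzero subset sum of $\rho$. The images of the $\rho_i$, coloured by sign, give a passport $w$ with the same balanced sets. So $D(\rho)=T(w)$, which is $0$ or at least $(p-1)!\,(q-1)!$. For fixed $N$ this product is least when $|p-q|\le1$. The passport of a path with all edge weights $1$ attains that value. ∎

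### Hurwitz numbers in every genus

Let $a,b$ be partitions of $n$, and suppose $m=p+q-1+2g\le n$. Let $H_g(a,b)$ count connected covers of the sphere with ramification profiles $a$, $b$ and $(m,1^{n-m})$ over three fixed points. Each cover is weighted by the reciprocal of the order of its automorphism group.

Song [So], using the bijection of Chapuy, Féray and Fusy [CFF], proved that
$$|\mathrm{Aut}\,a|\,|\mathrm{Aut}\,b|\,H_g(a,b)=4^{-g}\sum_{\sum_v g_v=g}\ \prod_v\frac1{2g_v+1}\ \sum_{w'}T(w').\tag{5}$$
Here $v$ runs over all $N$ vertices and the $g_v$ are nonnegative integers. The passport $w'$ runs over all ways to replace the weight of each $v$ by an ordered list of $2g_v+1$ positive integers with that sum. Put
$$Q_h(a)=\sum_{h_1+\dots+h_p=h}\ \prod_{i=1}^p\frac1{2h_i+1}\binom{a_i-1}{2h_i}.$$

**Corollary 10.** *If the parts of $a$ and $b$ together have gcd $1$, then*
$$H_g(a,b)\ge\frac{4^{-g}}{|\mathrm{Aut}\,a|\,|\mathrm{Aut}\,b|}\sum_{h+h'=g}(p+2h-1)!\,(q+2h'-1)!\,Q_h(a)\,Q_{h'}(b),$$
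*with equality when $m=n$.*

*Proof.* Each $w'$ in (5) is primitive, with $m+1$ vertices and total weight $n\ge m$. So it is feasible, and it is ordinary when $m=n$. Apply Theorem 2 to each $w'$. An integer $x$ has $\binom{x-1}{2g_v}$ compositions into $2g_v+1$ parts, which gives the stated sum. ∎

For $m=n$ the right side is the Goupil–Schaeffer formula [GS]. Under the gcd condition, their expression is thus a lower bound for all $m\le n$.

## 6. Proof of Theorem 3

A labelled plane tree has a unique encoding of polynomial size that can be checked in polynomial time. So $T$ lies in #P.

We reduce from counting perfect matchings in bipartite graphs, which is #P-complete [V]. The use of special and nonspecial copies below follows the reduction to 4-Partition in [GJ].

Let $G$ be a bipartite graph with vertices $1,\dots,\nu$ on each side and no isolated vertex. Number its edges $1,\dots,E$, and assume $E\ge2$. Let $\mu$ be its number of perfect matchings. Fix a prime $P>\max(E,3)$ and put $\ell=P-3$. We first assign weights in $\mathbb Z_{\ge0}^8$.

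- For each edge $e=(i,j)$, take a white vertex of weight $(1,1,i,j,1,\ell,\ell e,\ell e^2)$.
- For each left vertex $i$, take $\deg i$ black *copies* of weight $(1,0,i,0,\eta,0,0,0)$.
- For each right vertex $j$, take $\deg j$ black copies of weight $(0,1,0,j,1-\eta,0,0,0)$.
- For each edge $e$, take $\ell$ black *fillers* of type $e$, of weight $(0,0,0,0,0,1,e,e^2)$.

For each vertex of $G$, one copy is *special* and has $\eta=1$. The others have $\eta=0$.

The black and white totals agree in every coordinate and are less than $K=PE^3$. Read each vector as an integer in base $K$. No carries occur in subset sums of either colour, so this gives an integer passport $w_P$ with the same balanced sets. It has $N=EP$ vertices and total weight less than $K^8$.

A balanced set with $t$ white vertices has $t$ left copies, $t$ right copies and $t\ell$ fillers. So it has $tP$ elements. If $t\ge2$, then $P$ divides $(tP-1)!$. The one-block term of (1) is $(N-2)!$, which is also divisible by $P$. Modulo $P$, therefore, only partitions with one white vertex in each block contribute to (1).

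Consider the block of the white vertex $e=(i,j)$. The last three coordinates show that the types $e'$ of its fillers satisfy $\sum(e'-e)^2=0$. So it contains exactly the fillers of type $e$. The first five coordinates show that it contains one copy of $i$ and one copy of $j$, either both special or both nonspecial.

The edges that receive special copies thus form a perfect matching. Each perfect matching arises from exactly
$$F=\prod_{x\in V(G)}(\deg x-1)!$$
partitions, obtained by distributing the nonspecial copies. Since $N-1\equiv-1$ and $(P-1)!\equiv-1\pmod P$, formula (1) gives
$$T(w_P)\equiv(-1)^{E-1}F\mu\pmod P.$$

As $P>E$, the number $F$ is invertible modulo $P$. So $T(w_P)$ determines $\mu$ modulo $P$. Use the first $E$ primes greater than $\max(E,3)$. They are polynomially bounded in $E$, and their product exceeds $2^E\ge\mu$. The Chinese remainder theorem then recovers $\mu$ from $E$ passports of polynomial unary size. ∎

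By (5) with $g=0$, computing genus-zero Hurwitz numbers with three branch points is also #P-hard for unary input.
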